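# A short proof of the minimax rate for Möbius deconvolution on the hyperbolic plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huckemann, Kim, Koo and Munk found the rate $(\log n)^{-2\alpha/\beta}$ for estimating an $\alpha$-smooth density on the hyperbolic plane from data corrupted by supersmooth Möbius errors. We give a short proof. The lower bound, which is the hard half, comes from one explicit radial function whose Helgason–Fourier transform is a fixed window translated to a high frequency. The argument asks only for some exponential moment of the error, which is less than the original proof uses. The published statement omits any such condition, and we show by example that no subexponential moment can replace it. A few more lines give the exact minimax constant for Gaussian errors.

## 1. Introduction

A density of finite smoothness observed through supersmooth noise can in general be recovered only at a logarithmic rate. On the line this goes back to Carroll and Hall [4] and Fan [7]. Exact constants were obtained by Efromovich [6] and by Butucea and Tsybakov [3], and compact manifolds are treated in [11]. Huckemann, Kim, Koo and Munk [9] carried the theory to the Poincaré plane. Their main result, Theorems 3.1–3.3 of [9], says that a spectral cutoff estimator attains the minimax rate.

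Most of the work in [9] goes into the lower bound. Following Fan, the authors dilate a fixed perturbation. The hyperbolic plane has no dilations, so they construct an approximate one and control it through eight lemmas, using asymptotics of Legendre functions and pointwise bounds on convolutions. Their perturbation is also required to be integrable and to have a compactly supported transform. These requirements conflict, because the transform of an integrable radial function is holomorphic in a strip. Haff, Kim, Koo and Richards [8] use a rescaled perturbation for Wishart mixtures as well. Asta [1] treats symmetric spaces when there is no noise.

We translate the frequency instead of dilating. The transform of a radial function is an Abel transform followed by a Euclidean Fourier transform. Multiplying by $\cos(Tu)$ between these two steps moves the spectrum exactly to $\pm T$, while the spatial decay bound stays independent of $T$. Plancherel's identity then gives all the norms, and one Cauchy–Schwarz inequality bounds the total variation distance. No Legendre function, pointwise convolution bound or $\chi^2$ distance is needed for the rate.

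The ingredients are classical. The factorization is due to Selberg and Harish-Chandra (see [2] and [10], Section 1.8), and translated windows are familiar test functions in trace formulas. The two-point method is Le Cam's (see [14]), and its use for exact constants follows [3]. The estimator, the base density and the splitting of an integral into a disc and its complement are taken from [9], which follows [7] on the last point.

Three details of the printed statements need correction, so we say at the outset what is proved.

1. The product formula behind the estimator holds in the model $Y=\varepsilon X$ only for rotation invariant densities. It holds for all densities when the error acts around $X$, as in [8]. We cover both settings.
2. The printed lower bound has no tail condition on the error, although its proof uses one. We assume a weaker one. Without a tail condition the bound is false in both settings (Theorem 3.5).
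3. For $\beta>2$ the printed cutoff has to be shifted by a term of lower order.

Section 2 fixes the notation and Section 3 states the results. Appendices A and B contain the whole proof of the minimax theorem. Appendix C gives the counterexample and is not used in that proof.

Throughout, $\|\cdot\|$ is the $L^2$ norm. The letters $c,C$ denote positive constants that do not depend on $n$, $T$ or the unknown density.

## 2. Preliminaries

The group $SL(2)=SL(2,\mathbb R)$ acts on $\mathbb H=\{z=x+iy:y>0\}$ by Möbius transformations. It preserves the hyperbolic distance $d$ and the measure $dz=y^{-2}dx\,dy$. The stabilizer of $i$ is $SO(2)$, whose Haar probability measure we write as $dk$. The distance $r(z)=d(z,i)$ satisfies

$$\cosh r(z)=\frac{1+x^2+y^2}{2y}.\tag{2.1}$$

The disc $\{r\le R\}$ has area $2\pi(\cosh R-1)\le\pi e^R$. A function or law is *radial* if it is invariant under $SO(2)$.

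Let $X$ have an unknown density $f_X$ on $\mathbb H$. The error $\varepsilon\in SL(2)$ is independent of $X$ and has a known density $f_\varepsilon$. It is *bi-invariant*, meaning that $k\varepsilon k'$ has the law of $\varepsilon$ for all $k,k'\in SO(2)$. Put $r_\varepsilon=r(\varepsilon i)$. The model of [9] is

$$Y=\varepsilon X.\tag{2.2}$$

Rotating $X$ does not change the law of this $Y$, so only the radial average of $f_X$ can be identified. For radial $f_X$, the model is equivalent (Appendix A) to

$$Y=A_X\,\varepsilon\, i,\qquad A_z(w):=\operatorname{Re}z+w\operatorname{Im}z.\tag{2.3}$$

Here $X$ is moved a distance $r_\varepsilon$ in a uniformly random direction. We work with (2.3), allow arbitrary $f_X$, and observe independent copies $Y_1,\dots,Y_n$ of $Y$.

The Markov operator $Kf(z)=\mathbb Ef(A_z\varepsilon i)$ has a kernel that depends only on distance. It is therefore symmetric, it contracts $L^1$ and $L^2$, and $f_Y=Kf_X$.

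### 2.1. Fourier analysis on the Poincaré plane

The Helgason–Fourier transform is

$$\mathcal Hf(s,k)=\int_{\mathbb H}f(z)\operatorname{Im}(kz)^s\,dz.$$

The convention of [9] has $\bar s$ in the exponent, which only reverses the sign of $t=\operatorname{Im}s$. Unless stated otherwise, $s=\frac12+it$. For radial $f$ we omit $k$.

We quote the Plancherel theorem ([13], Section 3.2). Let

$$d\tau=\frac1{4\pi}\,t\tanh(\pi t)\,dt\,dk .$$

Then $\mathcal H$ extends to an isometry of $L^2(\mathbb H)$ into $L^2(d\tau)$, and it turns $-\Delta$ into multiplication by $s(1-s)=|s|^2$. The inverse transform is the adjoint $\mathcal H^*$, a contraction with $\mathcal H^*\mathcal H=I$. Sobolev norms are defined by $\|\Delta^{\nu/2}f\|^2=\int|s|^{2\nu}|\mathcal Hf|^2d\tau$.

Since $\operatorname{Im}z$ is harmonic, the mean value property gives

$$\int\operatorname{Im}(kz)\,dk=1.\tag{2.4}$$

For $f\in L^1$ and almost every $k$, the integral $\mathcal Hf(s,k)$ therefore converges absolutely on the strip $0\le\operatorname{Re}s\le1$, and $\int|\mathcal Hf(s,k)|\,dk\le\|f\|_1$. By approximation, it agrees with the $L^2$ transform on $L^1\cap L^2$.

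The transform of the error is $m(s)=\mathbb E\operatorname{Im}(\varepsilon i)^s$. By (2.4), $m(1)=1$ and $|m|\le1$ on the strip. Appendix A shows that on the strip

$$\mathcal H(Kf)(s,k)=m(s)\,\mathcal Hf(s,k).\tag{2.5}$$

The first four assumptions below are those of [9].

- **(D.1)** The densities $f_X$, $f_Y$ and $f_\varepsilon$ are square integrable.
- **(D.2)** The error is bi-invariant.
- **(D.3)** $\|\Delta^{\alpha/2}f_X\|^2\le Q$, where $\alpha>1$ and $Q>0$.
- **(D.4)** For some $\beta,\gamma,C_1,C_2>0$ and all $s=\frac12+it$,
$$C_1e^{-|s|^\beta/\gamma}\le|m(s)|\le C_2e^{-|s|^\beta/\gamma}.$$
- **(D.5)** $\mathbb Ee^{\kappa r_\varepsilon}<\infty$ for some $\kappa>0$.

The lower bound proof in [9], Section B.3.5, takes $\gamma=1$ and imposes the hypothesis of their Lemma B.9. That hypothesis reads $\mathbb P(|r_\varepsilon-r|\le\xi_0r)\le Ce^{-(\xi-\xi_0)r}$, with $\xi_0>0$ and $\xi-\xi_0>1$. It implies (D.5) with $\kappa=1$.

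## 3. Main results

Let $\mathcal F$ be either the class of all densities satisfying (D.3) or the class of radial ones. Every theorem below holds for both choices. With the second choice it is also a theorem about model (2.2). The minimax risk is

$$\mathcal R_n=\inf_{\hat f}\sup_{f_X\in\mathcal F}\mathbb E\|\hat f-f_X\|^2,$$

where the infimum is over all estimators. The estimator of [9] is

$$f_X^{(n,T)}=\mathcal H^*\bigg[\frac{\mathbf 1_{\{|t|<T\}}}{n\,m(s)}\sum_{j=1}^n\operatorname{Im}(kY_j)^s\bigg].$$

**Theorem 3.1.** *Assume (D.1)–(D.3), and suppose that $m(\frac12+it)$ never vanishes. For all $n\ge1$ and $T>0$,*

$$\mathbb E\|f_X^{(n,T)}-f_X\|^2\le\frac1{4\pi n}\int_{-T}^T\frac{|t|\,dt}{|m(s)|^2}+QT^{-2\alpha}.\tag{3.1}$$

*The first term is at most $\frac{T^2}{4\pi n}\sup_{|t|\le T}|m(s)|^{-2}$.*

**Theorem 3.2.** *Assume (D.1)–(D.4). Fix $\eta\ge2(\alpha+1)/\beta$ and put*

$$S_n=\Big(\frac\gamma2\log n-\frac{\eta\gamma}2\log\log n\Big)^{1/\beta}.$$

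*Let $T=(S_n^2-\frac14)^{1/2}$. If $\beta\le2$, one may also take $T=S_n$. Then*

$$\sup_{f_X\in\mathcal F}\mathbb E\|f_X^{(n,T)}-f_X\|^2\le Q\Big(\frac\gamma2\log n\Big)^{-2\alpha/\beta}(1+o(1)).$$

The cutoff printed in [9] is $T=S_n$ for every $\beta$. For $\beta>2$ that choice makes the variance term in (3.1) diverge, because $|\frac12+iT|^\beta-T^\beta$ then grows like a power of $\log n$.

No estimator has a better rate.

**Theorem 3.3.** *Assume (D.1)–(D.5). There is $c>0$ such that, for all large $n$,*

$$\mathcal R_n\ge c\,(\log n)^{-2\alpha/\beta}.$$

The same two densities that prove Theorem 3.3 also give a constant.

**Theorem 3.4.** *Under (D.1)–(D.5),*

$$\liminf_{n\to\infty}\Big(\frac\gamma2\log n\Big)^{2\alpha/\beta}\mathcal R_n\ge Q\Big(1+\frac1\kappa\Big)^{-2\alpha/\beta}.$$

*Hence $\mathcal R_n\sim Q(\frac\gamma2\log n)^{-2\alpha/\beta}$ if (D.5) holds for every $\kappa$.*

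The hyperbolic Gaussian is the heat kernel at time $\rho$. It has $m(s)=e^{-\rho s(1-s)}$ and all exponential moments ([13], Section 3.2). For this error, $\mathcal R_n\sim Q\,(2\rho/\log n)^\alpha$.

Finally, (D.5) cannot be replaced by a weaker moment condition.

**Theorem 3.5.** *Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing with $\omega(r)=o(r)$. There is an error satisfying (D.1), (D.2), (D.4) with $\beta=\gamma=1$, and $\mathbb Ee^{\omega(r_\varepsilon)}<\infty$, such that for all $\alpha>1$ and $Q>0$,*

$$\liminf_{n\to\infty}\,(\log n)^{2\alpha}\,\mathcal R_n=0.$$

**Remark 3.6.** One could also read [9] as using model (2.2) with nonradial densities allowed. The lower bound then holds without (D.5), for a trivial reason. A nonradial member of $\mathcal F$, such as a translate of the density $f_0$ in Section B.3.2, produces the same data as its rotations. So $\mathcal R_n$ stays bounded away from zero, and the upper bounds fail under that reading.

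## Appendix A: Polar coordinates and convolution

*The product formula.* The map $k'=A_{kz}^{-1}kA_z$ fixes $i$, so it is a rotation. Therefore

$$\operatorname{Im}(kA_z\varepsilon i)=\operatorname{Im}(kz)\operatorname{Im}(k'\varepsilon i).$$

Since $k'\varepsilon$ has the law of $\varepsilon$, we get $\mathbb E[\operatorname{Im}(kY)^s\mid X]=m(s)\operatorname{Im}(kX)^s$. This is (2.5).

*The two models.* By the polar decomposition, a bi-invariant law of a matrix $g$ is determined by the law of $r(gi)=r(g^{-1}i)$. It is thus invariant under inversion. A radial $X$ can be written as $\xi i$, with $\xi$ bi-invariant and independent of $\varepsilon$. Models (2.2) and (2.3) give the laws of $\varepsilon\xi i$ and $\xi\varepsilon i$. Both are radial, and they coincide because $r(\varepsilon\xi i)=r(\xi^{-1}\varepsilon^{-1}i)$.

*The Abel transform.* Substitute $y=e^u$ and $x=\sqrt{2y}\,v$. Then $\cosh r=\cosh u+v^2$ by (2.1), and $y^{1/2}dz=\sqrt2\,dv\,du$. For $h=H(\cosh r)$ this gives

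$$\mathcal Hh(s)=\sqrt2\int_{\mathbb R}e^{(s-1/2)u}\int_{\mathbb R}H(\cosh u+v^2)\,dv\,du,\tag{A.1}$$

for every complex $s$ at which the integral converges absolutely.

## Appendix B: Proofs

### B.1. Upper bound: Proof of Theorem 3.1

By (2.5), $\operatorname{Im}(kY)^s/m(s)$ is unbiased for $\mathcal Hf_X(s,k)$. Since $\mathcal H^*$ is a contraction, the risk is at most

$$\int_{|t|<T}\frac{\mathbb E\,|\operatorname{Im}(kY)^s|^2}{n\,|m(s)|^2}\,d\tau+\int_{|t|\ge T}|\mathcal Hf_X|^2\,d\tau .$$

In the first term, $|\operatorname{Im}(kY)^s|^2=\operatorname{Im}(kY)$ has $k$-integral $1$ by (2.4). In the second term $|s|\ge T$, so (D.3) bounds it by $QT^{-2\alpha}$. ∎

### B.2. Optimal rate: Proof of Theorem 3.2

Put $S=|\frac12+iT|$. Both choices of $T$ give $S^\beta=S_n^\beta+O(1)$. With $\lambda=|s|$, the first term of (3.1) is at most

$$\frac Cn\int_0^S\lambda e^{2\lambda^\beta/\gamma}\,d\lambda=o\Big(\frac{S^2e^{2S^\beta/\gamma}}n\Big)=o\big((\log n)^{2/\beta-\eta}\big).$$

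The first equality follows by dominated convergence after setting $\lambda=Sv$. Now $2/\beta-\eta\le-2\alpha/\beta$ and $T\sim(\frac\gamma2\log n)^{1/\beta}$, which gives the claim. ∎

### B.3. Lower bound: Proof of Theorem 3.3

Fix $\theta\in(0,1)$. The value $\theta=\frac12$ suffices here, and $\theta\to1$ is used only for Theorem 3.4.

#### B.3.1. The perturbation

Fix an even integer $q>\max(\beta,2)$ and set

$$\Phi(t)=te^{-t^q},\qquad\phi(u)=\frac1\pi\int_{\mathbb R}\Phi(t)\sin(tu)\,dt=\frac1{\pi i}\int_{\mathbb R}\Phi(t)e^{itu}\,dt.$$

The function $\phi$ is smooth and odd. Moving the contour to $\operatorname{Im}t=N$ gives $|\phi(u)|\le C_Ne^{-Nu}$ for all $u\ge0$ and $N>0$. By Fourier inversion and analytic continuation, $\Phi(t)=\int_0^\infty\phi(u)\sin(tu)\,du$ for all complex $t$.

For $T\ge1$ define

$$G_T(\cosh u)=\frac{\phi(u)\cos(Tu)}{\sinh u},\qquad h_T(z)=\int_{\mathbb R}G_T\big(\cosh r(z)+v^2\big)\,dv.$$

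**Lemma B.1.** *The real radial functions $h_T$ have the following properties.*

(a) *For each $N$, $|h_T|\le C_Ne^{-Nr}$, uniformly in $T$.*

(b) *For each $\nu\ge0$, $\|\Delta^{\nu/2}h_T\|^2\sim\pi T^{2\nu-1}\int_{\mathbb R}\Phi^2$ as $T\to\infty$.*

(c) $\|Kh_T\|\le Ce^{-(\theta T)^\beta/\gamma}$.

(d) *For all large $T_0$, some $T\in[T_0,T_0+1]$ satisfies $\int h_T\,dz=0$.*

*Proof.* Since $\phi(0)=0$ and $|\cos|\le1$, we have $|G_T(w)|\le C_Nw^{-N-1}$ for $w>1$, uniformly in $T$. Together with $(\cosh r+v^2)^{-N-1}\le(\cosh r)^{-N}(1+v^2)^{-1}$, this gives (a).

For $h_T$, the inner integral in (A.1) is evaluated in planar polar coordinates:

$$\iint G_T(\cosh u+v_1^2+v_2^2)\,dv_1dv_2=\pi\int_{\cosh u}^\infty G_T(w)\,dw=\pi\int_{|u|}^\infty\phi(x)\cos(Tx)\,dx.$$

Fubini's theorem then gives, for all complex $t$,

$$\mathcal Hh_T(\tfrac12+it)=2\sqrt2\,\pi\int_0^\infty\phi(x)\cos(Tx)\frac{\sin(tx)}t\,dx=\sqrt2\,\pi\,\frac{\Phi(t-T)+\Phi(t+T)}t.\tag{B.1}$$

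The other three assertions are read off from this identity.

Let $W(t)=(\frac14+t^2)^\nu\tanh(\pi t)/t$. By Plancherel's identity and the symmetry $t\mapsto-t$,

$$\|\Delta^{\nu/2}h_T\|^2=\frac\pi2\int W(t)\big(\Phi(t-T)+\Phi(t+T)\big)^2dt=\pi\int W(T+x)\,\Phi(x)\big(\Phi(x)+\Phi(x+2T)\big)\,dx.$$

The factor $T^{1-2\nu}W(T+x)$ tends to $1$ and is at most $C(1+|x|)^{|2\nu-1|}$. Dominated convergence gives (b).

For (c), split $\|Kh_T\|^2=\int|m|^2|\mathcal Hh_T|^2d\tau$ at $|t|=\theta T$. By (D.4) and (a), the part $|t|\ge\theta T$ is at most $Ce^{-2(\theta T)^\beta/\gamma}$. On the rest, $(1-\theta)T\le|t\pm T|\le2T$, so that part is at most $CT^3e^{-2((1-\theta)T)^q}$. This is of smaller order because $q>\beta$.

Taking $t=i/2$ in (B.1) gives $\int h_T\,dz=4\sqrt2\,\pi\operatorname{Im}\Phi(T+\frac i2)$. The argument of $\Phi(T+\frac i2)$ is $\arctan\frac1{2T}-\operatorname{Im}(T+\frac i2)^q$, whose derivative in $T$ tends to $-\infty$. It therefore passes through a multiple of $\pi$ in every sufficiently distant unit interval. This is (d). ∎

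#### B.3.2. Two densities

For $1<a\le2$ take the density $f_0=\frac{a-1}{2\pi}(\cosh r)^{-a}$. On functions of $w=\cosh r$, the Laplacian is $\partial_w(w^2-1)\partial_w$, so

$$\Delta w^{-a}=a(a-1)w^{-a}-a(a+1)w^{-a-2}.$$

Iterating gives $|\Delta^jf_0|\le C_j(a-1)/\cosh r$, and $1/\cosh r$ is square integrable. Choosing an integer $j\ge\alpha/2$ and using $|s|\ge\frac12$, we get $\|\Delta^{\alpha/2}f_0\|\le C(a-1)$ with $C$ independent of $a$. Fix $a$ so close to $1$ that this is at most $(1-\theta)\sqrt Q$.

For $T$ as in Lemma B.1(d), let

$$f_\pm=f_0\pm b\,h_T,\qquad b=\frac{\theta\sqrt Q}{\|\Delta^{\alpha/2}h_T\|}.$$

By (b), $b=O(T^{1/2-\alpha})\to0$. By (a), $|bh_T|\le f_0$ for large $T$. Hence $f_\pm$ are radial densities, and they satisfy (D.3) by the triangle inequality. Also by (b), $\|bh_T\|^2\sim\theta^2QT^{-2\alpha}$.

Let $P_\pm=(Kf_\pm)^{\otimes n}$ be the two densities of the sample. Every estimator satisfies $\|\hat f-f_+\|^2+\|\hat f-f_-\|^2\ge2\|bh_T\|^2$. Averaging the two risks gives

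$$\mathcal R_n\ge(1+o(1))\,\theta^2QT^{-2\alpha}\int\min(P_+,P_-).\tag{B.2}$$

#### B.3.3. Total variation distance

The triangle inequality for $d$ gives $Ke^{\kappa r}\le e^{\kappa r}\,\mathbb Ee^{\kappa r_\varepsilon}$. By the symmetry of $K$, (D.5) and Lemma B.1(a),

$$\int_{r>R}|Kh_T|\,dz\le e^{-\kappa R}\int|h_T|\,Ke^{\kappa r}\,dz\le Ce^{-\kappa R}.\tag{B.3}$$

Take $R=\kappa^{-1}\log n$, and choose $T$ by Lemma B.1(d) with

$$T_0=\theta^{-1}\Big(\gamma\Big(1+\frac1{2\kappa}\Big)\log n\Big)^{1/\beta}.$$

Cauchy–Schwarz on the disc $\{r\le R\}$, Lemma B.1(c) and (B.3) give

$$\|Kh_T\|_1\le\sqrt{\pi e^R}\,\|Kh_T\|+Ce^{-\kappa R}\le\frac Cn.$$

Consequently

$$\int\min(P_+,P_-)\ge\Big(\int\min(Kf_+,Kf_-)\,dz\Big)^n=\big(1-b\|Kh_T\|_1\big)^n\to1.$$

Since $T\le C(\log n)^{1/\beta}$, inequality (B.2) proves Theorem 3.3. ∎

### B.4. Exact constant: Proof of Theorem 3.4

Keep $f_\pm$ and $R$, but choose $T$ with $T_0=\theta^{-1}\big(\frac\gamma2(1+a/\kappa)\log n\big)^{1/\beta}$. We have $|bKh_T|\le Kf_0$. Since $f_0\ge ce^{-ar}$, the triangle inequality also gives $Kf_0\ge ce^{-ar}\,\mathbb Ee^{-ar_\varepsilon}$. Splitting at $r=R$, we obtain

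$$\chi:=\int\frac{(bKh_T)^2}{Kf_0}\,dz\le Cb^2e^{aR}\|Kh_T\|^2+Cbe^{-\kappa R}=o(1/n).$$

The inequality $\sqrt{1-x^2}\ge1-x^2$ gives $\int\sqrt{P_+P_-}\ge(1-\chi)^n\to1$. With $\mu=\int\min(P_+,P_-)$, Cauchy–Schwarz gives $(\int\sqrt{P_+P_-})^2\le\mu(2-\mu)$, so $\mu\to1$.

By (B.2), the limit inferior in the theorem is at least $\theta^{2+2\alpha}Q(1+a/\kappa)^{-2\alpha/\beta}$. Let $a\to1$ and then $\theta\to1$. The last assertion follows by letting $\kappa\to\infty$ and using Theorem 3.2. ∎

## Appendix C: Heavy tails: Proof of Theorem 3.5

Long jumps of nearly fixed length are almost invisible on the line $\operatorname{Re}s=\frac12$, but not near $\operatorname{Re}s=0$. We recover $\mathcal Hf_X$ near the latter line and return to the former by analytic continuation. In this appendix $s=\sigma+it$ with $0\le\sigma\le1$.

### C.1. The error

Take $R_1$ large and define

$$R_{j+1}=e^{R_j},\qquad\ell_j=\omega(2R_j)+\log R_j,\qquad p_j=e^{-\ell_j},\qquad p_0=1-\sum_{j\ge1}p_j\ge\tfrac12.$$

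Let $\varepsilon$ be the bi-invariant error for which $\varepsilon i$ has law $\sum_{j\ge0}p_j\mu_j$, with the following radial components.

The law $\mu_0$ is the mixture of hyperbolic Gaussians whose time $\rho$ has the inverse Gaussian density $(4\pi\rho^3)^{-1/2}e^{2-4\rho-1/(4\rho)}$. This density has Laplace transform $e^{2-\sqrt{4+w}}$ for $\operatorname{Re}w>-4$. So $\mu_0$ has transform

$$m_0(s)=\exp\big(2-\sqrt{4+s(1-s)}\big).$$

For $j\ge1$, the law $\mu_j$ is that of a step with density proportional to $(\cosh R_j-\cosh r)^{-1/2}$ on $\{r<R_j\}$, followed by a Gaussian step with $\rho=1/R_j$. For the first step, the inner integral in (A.1) is constant on $|u|<R_j$ and zero outside. By (2.5), $\mu_j$ has transform

$$m_j(s)=\frac{\sinh((s-\frac12)R_j)}{(2s-1)\sinh(R_j/2)}\;e^{-s(1-s)/R_j}.$$

The fraction has modulus at most $1$, being the transform of a probability law. Using $\operatorname{Re}s(1-s)\ge t^2$ and $x^2/R\ge|x|-R/4$, we get

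$$|m_0(s)|\le e^{2-|t|},\qquad|m_j(s)|\le e^{R_j/4-|t|}.\tag{C.1}$$

On the line $\sigma=\frac12$ we have $e^{-|s|}\le m_0(s)\le e^{2-|s|}$ and

$$|m_j(s)|\le\frac{R_je^{R_j/4}}{2\sinh(R_j/2)}\,e^{-|s|}\le\tfrac12e^{-|s|}.$$

So $m=\sum p_jm_j$ satisfies (D.4) with $\beta=\gamma=1$. The Gaussian smoothings of the error density are bounded in $L^2$ by Plancherel's identity, and they converge to it in $L^1$. Hence (D.1) holds.

Since $\Delta\cosh r=2\cosh r$, a Gaussian step has $\mathbb E\cosh r=e^{2\rho}$. Thus $\int\cosh r\,d\mu_0=e^{2-\sqrt2}$. Also $e^{\omega(2r)}\le C\cosh r$, and the sum of two step lengths is at most twice the larger one. Therefore $\int e^{\omega(r)}d\mu_j\le e^{\omega(2R_j)}+C$ for $j\ge1$, and

$$\mathbb Ee^{\omega(r_\varepsilon)}\le C+\sum_{j\ge1}R_j^{-1}<\infty.$$

From now on $j$ is large, $R=R_j$, $\ell=\ell_j$ and $T=\sqrt{R\ell}$. Note that $\ell=o(T)$, $T=o(R)$ and $R\le e^\ell$. We claim that

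$$|m(s)|\ge e^{-4\ell}\qquad\text{for }\sigma=1/R,\quad5\ell\le|t|\le T+1.\tag{C.2}$$

On this set $|\sinh((s-\frac12)R)|\ge\sinh(R/2-1)$, $|2s-1|\le R$ and $\operatorname{Re}s(1-s)/R\le\ell+1$. Hence $p_j|m_j|\ge ce^{-3\ell}$. The terms with smaller index total at most $e^{-4\ell}$, by (C.1) and $R_{j-1}=\log R\le\ell$. The terms with larger index total at most $2e^{-R}$. This proves (C.2).

### C.2. A stability estimate

Let $\mathcal B$ be the family of horodiscs $\{z:\operatorname{Im}(kz)>y\}$, with $k\in SO(2)$ and $y>0$.

**Lemma C.1.** *Let $f,f'\in\mathcal F$, $h=f-f'$ and $D=\sup_{B\in\mathcal B}|\int_BKh\,dz|$. For all large $j$, uniformly in $f$ and $f'$,*

$$\|h\|^2\le e^{5\ell}D^{1/4}+4QT^{-2\alpha}.$$

*Proof.* Put $M(k)=\int\operatorname{Im}(kz)(f+f')\,dz$. By (2.4), $\int M(k)\,dk=2$. Fix $k$ with $M=M(k)<\infty$, and let $F(s)=M^{-s}\mathcal Hh(s,k)$. This function is continuous on the strip and holomorphic inside it. Hölder's inequality gives $|F|\le2$.

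Since $m(1)=1$, Markov's inequality and (2.5) give

$$\Big|\int_{\operatorname{Im}(kz)>y}Kh\,dz\Big|\le\min(D,M/y).$$

Insert $v^s=s\int_0^vy^{s-1}dy$ into $\mathcal H(Kh)$. As $D\le1$, we obtain for $0<\sigma\le\frac12$

$$|m(s)F(s)|\le M^{-\sigma}|s|\int_0^\infty y^{\sigma-1}\min(D,M/y)\,dy=\frac{|s|D^{1-\sigma}}{\sigma(1-\sigma)}\le\frac{2|s|\sqrt D}\sigma.$$

Let $\delta=\min(1,e^{6\ell}\sqrt D)$. By (C.2), $|F|\le2\delta$ on the two segments described there. By (D.4), the same bound holds for $\sigma=\frac12$ and $|t|\le5\ell+1$.

For $5\ell+1\le|t|\le T$ we use the two-constants theorem ([12], Section 4.3). It says that if a holomorphic function is bounded by $2$ on a domain and by $2\delta$ on part of its boundary, then it is bounded by $2\delta^\vartheta$ at a point from which that part has harmonic measure $\vartheta$. Apply it to the rectangle $[1/R,1]\times[t-\frac12,t+\frac12]$. Seen from $\frac12+it$, the left side has harmonic measure at least $\frac14$, by comparison with the unit square centered there.

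Thus $|F(\frac12+it)|\le2\delta^{1/4}$ for all $|t|\le T$, and so

$$|\mathcal Hh(\tfrac12+it,k)|^2\le4M(k)\,e^{3\ell}D^{1/4}.$$

Integrate over $|t|\le T$ with respect to $d\tau$, using $T\le e^\ell$. By (D.3), the range $|t|>T$ contributes at most $4QT^{-2\alpha}$. ∎

### C.3. The estimator

We use a minimum distance estimator in the manner of Yatracos [15]. Restrict $\mathcal B$ to rational $y$ and rational rotation angles. This leaves $D$ unchanged and makes all suprema measurable.

Horodiscs are Euclidean discs or half planes, so $\mathcal B$ has finite Vapnik–Chervonenkis dimension. For such a class, the empirical measure $\mathbb P_n$ of a sample from any law $\mathbb P$ satisfies

$$\mathbb E\sup_{B\in\mathcal B}|\mathbb P_n(B)-\mathbb P(B)|\le Cn^{-1/2}$$

([5], Chapters 3 and 4).

From a countable $L^1$-dense subset of $\mathcal F$, choose $\hat f$ minimizing $\sup_B|\mathbb P_n(B)-\int_BK\hat f\,dz|$ to within $1/n$. By the triangle inequality, the quantity $D$ for the pair $(\hat f,f_X)$ satisfies $\mathbb ED\le Cn^{-1/2}$. Lemma C.1 and Jensen's inequality give

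$$\mathcal R_n\le Ce^{5\ell}n^{-1/8}+4QT^{-2\alpha}.$$

For $n=\lceil e^{(40+16\alpha)\ell}\rceil$, the first term is at most $Ce^{-2\alpha\ell}\le CT^{-2\alpha}$. Along this sequence of sample sizes,

$$\mathcal R_n\le CT^{-2\alpha}=o(\ell^{-2\alpha})=o\big((\log n)^{-2\alpha}\big).\qquad∎$$
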